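# Free motivic Lie algebras in cyclotomic towers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a finite set of primes. We study the motivic Galois action on the fundamental group of $\mathbb G_m$ minus all roots of unity whose order involves only primes of $S$. We prove that the generators attached to Dirichlet characters generate a free Lie algebra if and only if, for each $p$ in $S$, the group $(\mathbb Z/p)^*$ is generated by $-1$ and the other primes of $S$. If $S$ has at least two elements, they always do so after finitely many generators of weight one are removed.

**Contents**

0. Introduction
1. The generators of a tower
2. The case of one prime
3. The case of several primes
4. Motivic consequences

## 0. Introduction

Let $\mathfrak u_N$ be the graded Lie algebra of the unipotent part of the motivic Galois group of $\mathrm{MT}(\mathbb Z[\mu_N,1/N])$. It is free. Its action on the paths from $0$ to $1$ in $\mathbb G_m-\mu_N$ defines a morphism $\iota_N$ to a space of Lie polynomials with the Ihara bracket. These objects are constructed in Deligne, Goncharov (2005), cited below as DG with the numbering of the 2003 preprint. Their upper bound for multiple zeta values of level $N$ can be sharp only if $\iota_N$ is injective (DG 5.27).

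Injectivity holds for $N=2,3,4,8$ by Deligne (2010), for $N=1$ by Brown (2012), and for all powers of $2$ or $3$ by Hirose (2024). By Goncharov (1998, 2001), it fails in weight two for every prime $N\ge5$. Kupers, Rudenko, Sierra (2026) prove that punctured lines reach all mixed Tate motives over a number field, but they allow arbitrary punctures.

We fix the set $S$ of prime divisors of $N$ and let $N$ grow. The limit of the $\mathfrak u_N$ has a system of topological generators indexed, essentially, by a weight and a Dirichlet character. We determine all $S$ for which their images generate a free Lie algebra (4.1). The condition is:

$(*)$ *For each $p\in S$, the group $(\mathbb Z/p)^*$ is generated by $-1$ and the primes of $S-\{p\}$.*

For one prime, $(*)$ singles out $2$ and $3$. For several primes, it requires neither of them. It holds for $S=\{5,7\}$, although the towers of $5$ and of $7$ both have relations. All weights and all depths are covered, and no generator of weight one is left out.

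For one prime we use Deligne's method of reduction modulo $p$. For several primes the main argument is archimedean. A generator of weight $w$ is given by a function on roots of unity, of size $O(m^{-w})$ at a root of order $m$. With two primes, one can form a chain of roots of unity in which consecutive ratios have order about $n$ and all other ratios have much larger order. On such a chain, one term of the iterated action dominates the others.

This falls short of full faithfulness. We prove injectivity on a dense subalgebra, not on its closure. We do not show that the tower generates all mixed Tate motives over its ring of definition, and we prove the injectivity of no new $\iota_N$. See 4.4.

## 1. The generators of a tower

**1.1.** Let $S$ be a finite nonempty set of primes. A *level* is an integer $N$ whose set of prime divisors is $S$. Put
$$G=\mathbb Z[1/p:p\in S]/\mathbb Z,\qquad \Gamma=\prod_{p\in S}\mathbb Z_p^* .$$
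We identify $G$ with the union of the $\mu_N$ by $a\mapsto \exp(2\pi i a)$. The group $\Gamma$ acts on it. All coefficients are extended to $\mathbb C$.

Write $e_0$ for the letter attached to the puncture $0$, write $y_a$ for the letter attached to $\exp(2\pi i a)$, and put $D=\operatorname{ad}e_0$. The *weight* of a word in these letters is its length. Its *depth* is its number of letters $y_a$. We allow infinite linear combinations of words of a given weight.

For $b\in G$, let $\tau_b$ fix $e_0$ and send $y_a$ to $y_{a+b}$. For a Lie element $\sigma$, let $\partial_\sigma$ be the derivation
$$e_0\longmapsto 0,\qquad y_b\longmapsto[y_b,\tau_b\sigma],$$
and put $\Sigma_\sigma(x)=\sigma x+\partial_\sigma x$. By DG 5.12 and the proof of 5.13, the Ihara bracket satisfies
$$\Sigma_{\{\sigma,\sigma'\}}=[\Sigma_\sigma,\Sigma_{\sigma'}],\qquad \Sigma_\sigma(1)=\sigma. \tag{1.1.1}$$
It is homogeneous for weight and for depth.

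For levels $N\mid N'$, the morphism $\mathfrak u_{N'}\to\mathfrak u_N$ is surjective (DG 2.16). Under the morphisms $\iota$, it corresponds to erasing the punctures outside $\mu_N$. Let $\mathfrak u$ be the projective limit of the $\mathfrak u_N$, taken weight by weight, and let $\iota$ be the limit of the $\iota_N$.

**1.2.** A *distribution of weight* $w\ge1$ is a function $f:G\to\mathbb C$ such that
$$f(-x)=(-1)^{w-1}f(x),\qquad f(x)=p^{w-1}\sum_{py=x}f(y)\quad(p\in S). \tag{1.2.1}$$
For $w=1$, we require $f(0)=0$ and impose the second relation only for $x\neq0$. Put
$$\sigma_f=\sum_a f(a)\,D^{w-1}y_a .$$

We use the following result of DG 6.6 and 6.8, after passage to the limit. For $u\in\mathfrak u$ of weight $w$, there is a distribution $f$ of weight $w$ such that
$$\iota(u)=\sigma_f+\text{terms of depth}\ge2. \tag{1.2.2}$$
The map $u\mapsto f$ is surjective, and identifies the weight $w$ part of $\varprojlim\mathfrak u_N^{\rm ab}$ with the space of distributions of weight $w$.

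In the preprint, the factor in DG (6.8.2) is printed inverted. The factor in (1.2.1) is the one given by DG (6.10.1), and by the restatement in Hirose (2024).

**1.3.** A distribution is *smooth* if an open subgroup of $\Gamma$ fixes it. Averaging over the kernel of $\Gamma\to(\mathbb Z/N)^*$ does not change the restriction to $\mu_N$. Hence the smooth distributions map onto each $\mathfrak u_N^{\rm ab}$.

**Proposition 1.4.** *The following functions form a basis of the smooth distributions. In the formulas, $a/m$ is in lowest terms.*

(i) *Let $\chi$ be a primitive Dirichlet character whose conductor $c$ involves only primes of $S$. For $w\ge1$ with $\chi(-1)=(-1)^{w-1}$ and $(w,\chi)\ne(1,1)$, take the function of weight $w$*
$$f_{w,\chi}(a/m)=\chi(a)\,m^{-w}\prod_{p\mid m}\frac{1-\bar\chi(p)p^{w-1}}{1-p^{-1}}\quad\text{if }c\mid m,\qquad 0\text{ otherwise}.$$

(ii) *For $p\in S$, take the function of weight one*
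$$f_p(a/m)=m^{-1}\quad\text{if }m=p^k,\ k\ge1,\qquad 0\text{ otherwise}.$$

*Proof.* A smooth distribution is a finite sum of eigenfunctions of $\Gamma$. An eigenfunction with character $\chi$ has the form $f(a/m)=\chi(a)g(m)$, with $g(m)=0$ unless $c\mid m$.

Consider the second relation (1.2.1) at $x=a/m$. If $c\nmid m$, both sides vanish by equivariance. Suppose that $c\mid m$. If $p\mid m$, all solutions of $py=x$ have order $pm$. If $p\nmid m$, one has order $m$ and the others have order $pm$. The relation becomes
$$g(pm)=p^{-w}g(m)\quad(p\mid m),\qquad g(pm)=\frac{p^{1-w}-\bar\chi(p)}{p-1}\,g(m)\quad(p\nmid m).$$
If $(w,\chi)\neq(1,1)$, these equations determine $g$ from $g(c)$, and (i) solves them. If $(w,\chi)=(1,1)$, they are imposed only for $m>1$. They then determine $g$ from the $g(p)$, and (ii) gives all solutions. ∎

**1.5.** We call these functions the *basic* distributions. The character of $f_p$ is the trivial one. Put
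$$T(f_{w,\chi})=\{p\in S:\bar\chi(p)p^{w-1}\ne1\},\qquad T(f_p)=\{p\}.$$
The set $T(f)$ is nonempty and contains the primes dividing the conductor.

Let $f$ be basic, of weight $w$ and character $\chi$. By 1.4, there is a constant $C$ such that
$$|f(x)|\le C\,\operatorname{ord}(x)^{-w}\qquad(x\in G). \tag{1.5.1}$$
Let $T\subset S$ be nonempty. If $T$ is the set of prime divisors of $m$, and their exponents are large enough, then
$$f(a/m)=\gamma_T(f)\,\chi(a)\,m^{-w}. \tag{1.5.2}$$
The constant $\gamma_T(f)$ is zero if $T\not\subset T(f)$, and is nonzero if $T=T(f)$.

**1.6.** We say that $f$ is *local at $p$* if $T(f)=\{p\}$. If $S=\{p\}$, every basic distribution is local.

Suppose that $|S|\ge2$. Let $H_p\subset\mathbb Z_p^*$ be the closed subgroup generated by $-1$ and $S-\{p\}$. It is infinite, hence open. The basic distributions local at $p$ have weight one. They correspond bijectively to the characters of the finite group $\mathbb Z_p^*/H_p$, with $f_p$ corresponding to the trivial character.

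Call such a distribution *exceptional* if its character is nontrivial on $\mu_{p-1}\subset\mathbb Z_p^*$. There are finitely many exceptional distributions. The group $H_p$ contains $\mu_{p-1}$ if and only if it maps onto $(\mathbb Z/p)^*$. Hence there are none if and only if $(*)$ holds.

## 2. The case of one prime

**2.1.** For a word $f_1\cdots f_d$ whose letters are distributions of weights $w_1,\dots,w_d$, put
$$\Psi(f_1\cdots f_d)=\Sigma_{\sigma_{f_d}}\cdots\Sigma_{\sigma_{f_1}}(1),$$
and extend $\Psi$ linearly. We need an expansion of $\Psi$.

A *history* of length $d$ is a sequence $h=(u_i,v_i)_{1\le i\le d}$ with two properties. The $v_i$ are a permutation of $1,\dots,d$, and $u_i$ is a neighbour of $v_i$ in the ordered set $\{0,v_1,\dots,v_i\}$. The pairs $\{u_i,v_i\}$ are the edges of a tree on $\{0,\dots,d\}$. It is rooted at $0$, and $u_i$ is the parent of $v_i$.

Define $\Theta(h;w_1,\dots,w_d)\in\mathbb Z\langle e_0,y_1,\dots,y_d\rangle$ as follows. Start with $1$. At step $i$:

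- if $u_i=0$, multiply on the left by $D^{w_i-1}y_{v_i}$;
- if $0<u_i<v_i$, replace $y_{u_i}$ by $y_{u_i}(D^{w_i-1}y_{v_i})$;
- if $u_i>v_i$, replace $y_{u_i}$ by $-(D^{w_i-1}y_{v_i})\,y_{u_i}$.

If all weights are one, then $\Theta=\varepsilon(h)\,y_1\cdots y_d$ for a sign $\varepsilon(h)$.

Fix $a_1,\dots,a_d\in G$ and put $a_0=0$. Take the part of $\Psi(r)$ whose letters $y$ are, from left to right, $y_{a_1},\dots,y_{a_d}$. Rename these letters $y_1,\dots,y_d$, and call the result $\Psi(r;a_1,\dots,a_d)$. The three operations above are the three kinds of terms in $\Sigma_{\sigma_f}$. Therefore
$$\Psi(f_1\cdots f_d;a_1,\dots,a_d)=\sum_h\ \prod_{i=1}^d f_i(a_{v_i}-a_{u_i})\cdot\Theta(h;w_1,\dots,w_d). \tag{2.1.1}$$
We also use (2.1.1) as a definition when the $f_i$ are functions on $\mathbb Z-\{0\}$ with assigned weights, and the $a_i$ are distinct nonzero integers.

**2.2.** Fix a prime $p$ and an integer $c\ge1$. For each $w\ge1$, fix a character $\kappa_w:\mu_{p-1}\to\{\pm1\}$. Let $W_w$ be the space of functions on $\mathbb Z-\{0\}$ of the form
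$$F(p^\nu b)=p^{\nu w}\phi(b)\qquad(p\nmid b),$$
where $\phi$ is a function on $(\mathbb Z/p^c)^*$ that transforms by $\kappa_w$ under $\mu_{p-1}$. Give $W_w$ the weight $w$, and put $W=\bigoplus W_w$.

The next lemma is the reduction modulo $p$ of Deligne (2010), in a situation where it is especially simple. Punctures lying in a single congruence class are also used by Hirose (2024).

**Lemma 2.3.** *Let $r\in W^{\otimes\ell}$. If $\Psi(r;b_1,\dots,b_\ell)=0$ for all integers $0<b_1<\dots<b_\ell$, then $r=0$.*

*Proof.* The function $\phi$ is determined by its values on the classes $s\bmod p^c$ with $s\equiv1\pmod p$, and these values are arbitrary. Let $(F_{w,s})$ be the corresponding basis of $W$. Each $F_{w,s}$ takes integer values, and its values on $p\mathbb Z-\{0\}$ are divisible by $p$.

In this basis, the equations on $r$ have integer coefficients. In each total weight there are finitely many unknowns. It therefore suffices to show that the equations have no nonzero solution modulo $p$.

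Choose classes $s_1,\dots,s_\ell$ as above, and increasing positive integers $b_i\equiv s_i\pmod{p^c}$. All differences $b_i-b_j$ are divisible by $p$. Modulo $p$, only the history with all $u_i=0$ remains in (2.1.1). It gives
$$\Psi(F_1\cdots F_\ell;b_1,\dots,b_\ell)\equiv\prod_i F_i(b_{\ell+1-i})\cdot(D^{w_\ell-1}y_1)\cdots(D^{w_1-1}y_\ell).$$
The products $(D^{k_1}y_1)\cdots(D^{k_\ell}y_\ell)$ are linearly independent modulo $p$. Indeed, their lexicographically leading words $e_0^{k_1}y_1\cdots e_0^{k_\ell}y_\ell$ are distinct and have coefficient $1$. This separates the weights, and the choice of the $s_i$ separates the basis elements of given weights. ∎

**2.4.** Let $f$ be local at $p$, of weight $w$ and character $\chi$. For an integer $b\ne0$, put
$$f^\flat(b)=p^{kw}f(b/p^k)\qquad(k\gg0).$$
By (1.5.2), for $p\nmid b$,
$$f^\flat(p^\nu b)=\gamma_{\{p\}}(f)\,p^{\nu w}\chi(b),\qquad \gamma_{\{p\}}(f)\ne0.$$
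In each weight, the functions $f^\flat$ are linearly independent.

Finitely many of them lie in a common space $W$ in each of the following cases:

- $S=\{2\}$, where $\mu_{p-1}$ is trivial;
- $S=\{3\}$, where we take $\kappa_w(-1)=(-1)^{w-1}$;
- $|S|\ge2$ and none of the $f$ is exceptional, where we take $\kappa_1=1$.

In particular, by 2.3, if $S=\{2\}$ or $\{3\}$ then $\Psi$ is injective on the free associative algebra on the basic distributions. For these two sets, Hirose (2024) proves more.

The converse direction rests on one relation. At prime level it is due to Goncharov (1998; 2001, Proposition 7.7). Hirose (2024) studies weight two obstructions at other levels. We check that the relation holds in the whole tower.

**Proposition 2.5.** *Let $S$ be arbitrary, and suppose that $(*)$ fails at $p$. Let $\chi$ be a nontrivial character modulo $p$ that is trivial on $-1$ and on $S-\{p\}$. For $f=f_p$ and $g=f_{1,\chi}$, one has $\{\sigma_f,\sigma_g\}=0$.*

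*Proof.* Both functions are even. By (1.1.1) and (2.1.1), the coefficient of $y_ay_b$ in $\{\sigma_f,\sigma_g\}$ is
$$\det\begin{pmatrix}1&1&1\\ f(x_1)&f(x_2)&f(x_3)\\ g(x_1)&g(x_2)&g(x_3)\end{pmatrix},\qquad (x_1,x_2,x_3)=(a,-b,b-a).$$
The $x_i$ have sum zero, and both functions vanish outside the $p$-primary part $G_p$ of $G$.

If some $x_i$ is outside $G_p$, then two of them are, and two columns coincide. If all lie in $G_p$ and have the same order, the second row is constant. In the remaining case, two of them have the same order $p^k$ and the third has smaller order. The numerators of those two are opposite modulo $p$, so their columns coincide. ∎

## 3. The case of several primes

**Theorem 3.1.** *Suppose that $|S|\ge2$. Then $\Psi$ is injective on the free associative algebra on the non-exceptional basic distributions.*

The proof occupies this section. Let $r\neq0$ lie in the kernel. Since $\Psi$ preserves weight and sends length to depth, we may assume that $r$ is homogeneous, of length $d\ge1$ and weight $w$. Only the finitely many letters occurring in $r$ will be considered.

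**3.2. Choice of a word.** A letter has *type $p$* if it is local at $p$, and *type $*$* otherwise. We cut a word into *blocks*. Each letter of type $*$ is a block. So is each maximal run of letters of one type $p$. The *shape* of a word is the sequence of the types and lengths of its blocks.

Among the words occurring in $r$, keep those with the largest number of letters of type $*$. Among these, choose a word $\omega$ whose sequence of block lengths $(\ell_1,\dots,\ell_k)$ is lexicographically smallest. We shall show that the coefficient of $\omega$ in $r$ is zero.

Put $d_0=0$ and
$$d_j=\ell_1+\dots+\ell_j,\qquad K_j=\{d_{j-1},d_{j-1}+1,\dots,d_j\}.$$
Let $T_j$ be the common value of $T(f)$ for the letters $f$ of the $j$-th block of $\omega$.

**3.3. Choice of punctures.** Choose real numbers $\alpha_{j,p}\ge0$, for $1\le j\le k$ and $p\in S$, such that:

(a) $\alpha_{j,p}>0$ exactly when $p\in T_j$, and $\sum_p\alpha_{j,p}=1$;

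(b) for each $p$, those $\alpha_{j,p}$ that lie strictly between $0$ and $1$ are pairwise distinct.

For a block of type $p$, the vector $\alpha_j$ is forced. For a block of type $*$, it ranges over an open simplex of positive dimension, so a generic choice satisfies (b). By (b), and because consecutive local blocks have different types,
$$\alpha_j\neq\alpha_{j+1}. \tag{3.3.1}$$

For a large integer $n$, put
$$M_j=\prod_{p\in S}p^{\lceil\alpha_{j,p}\log_p n\rceil}.$$
The ratios $M_j/n$ lie between $1$ and $\prod_{p\in S}p$. From now on, $n$ tends to infinity along a sequence for which each $n/M_j$ has a limit $t_j>0$.

For each $j$, choose integers $0<b_{j,1}<\dots<b_{j,\ell_j}$, independent of $n$. For a block of type $*$, take $b_{j,1}$ prime to $S$. Define $a_0=0$ and
$$a_{d_{j-1}+i}=a_{d_{j-1}}+\frac{b_{j,i}}{M_j}\qquad(1\le i\le\ell_j).$$

**Lemma 3.4.** *Let $f$ be basic, of weight $w'$ and character $\chi$, and let $u\ne v$. Then $n^{w'}f(a_v-a_u)$ has a finite limit $L$.*

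(i) *If no $K_j$ contains both $u$ and $v$, then $L=0$.*

(ii) *Suppose that $u,v\in K_j$, and write $a_v-a_u=b/M_j$. Then $L=0$ unless $T_j\subset T(f)$. If the block has type $*$, then*
$$L=t_j^{w'}\gamma_{T_j}(f)\chi(b).$$
*If the block and $f$ both have type $p$, then $L=t_jf^\flat(b)$.*

*Proof.* In (ii), $b$ is a nonzero integer independent of $n$. The assertions, including the existence of the limit, follow from (1.5.2).

For (i), suppose that $u<v$. Then
$$a_v-a_u=\sum_{j\in J}c_j/M_j,$$
where $J$ is an interval with at least two elements, and the $c_j$ are positive integers independent of $n$. Put $\beta_p=\max_{j\in J}\alpha_{j,p}$.

Up to bounded factors, the $p$-adic absolute value of $c_j/M_j$ is $n^{\alpha_{j,p}}$. If $0<\beta_p<1$, a single term is largest, by (b). If $\beta_p=1$, the largest terms come from blocks of type $p$. They have the same denominator and positive numerators, so they add up to a fixed nonzero integer divided by that denominator.

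Thus, whenever $\beta_p>0$, the $p$-adic absolute value of the sum is at least a positive constant times $n^{\beta_p}$. The order of $a_v-a_u$ in $G$ is therefore at least a positive constant times $n^{\sum_p\beta_p}$. By (a) and (3.3.1), $\sum_p\beta_p>1$. Now apply (1.5.1). ∎

**3.5. The terms that survive.** Expand $n^w\Psi(r;a_1,\dots,a_d)$ by (2.1.1). The terms are indexed by a word $f_1\cdots f_d$ occurring in $r$ and a history $h=(u_i,v_i)$. By 3.4, every term has a limit. Consider a term whose limit is not zero.

By 3.4(i), each edge of $h$ lies in some $K_j$. Hence the path in the tree from $0$ to a vertex larger than $d_{j-1}$ passes through $d_{j-1}$. Define $j(i)$ by
$$d_{j(i)-1}<v_i\le d_{j(i)}.$$
Then $d_{j(i)-1}$ is an ancestor of $v_i$, so it is present before step $i$. Moreover $u_i\in K_{j(i)}$. Otherwise we would have $v_i=d_{j(i)}<u_i$, and $v_i$ would be an ancestor of its own parent.

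If the block $j(i)$ of $\omega$ has type $*$, then $f_i$ has type $*$, by 3.4(ii). This already gives as many letters of type $*$ as there are in $\omega$. By the first choice in 3.2, all the other $f_i$ are local. Applying 3.4(ii) again, we find that *$f_i$ has the type of the block $j(i)$, for every $i$.*

We claim that the sequence $j(i)$ is nondecreasing. Otherwise, let $i$ be the first place where it differs from
$$(\underbrace{1,\dots,1}_{\ell_1},\dots,\underbrace{k,\dots,k}_{\ell_k}),$$
and let $j$ be the value expected there. Before step $i$, the vertices inserted are those of the first $j-1$ blocks, together with $m$ vertices of block $j$, where $m<\ell_j$. Thus $j(i)>j$. Since $d_{j(i)-1}$ is already present, we must have $j(i)=j+1$ and $m\ge1$.

It follows that $\ell_j\ge2$. So block $j$ has some type $p$, and $f_i$ does not have type $p$. The block lengths of $f_1\cdots f_d$ then begin with $\ell_1,\dots,\ell_{j-1},m$. This contradicts the second choice in 3.2, and proves the claim.

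Consequently $f_1\cdots f_d$ has the shape of $\omega$. The history $h$ is a concatenation of histories $h_j$ of length $\ell_j$, placed on $K_j$ with root $d_{j-1}$. Conversely, every such concatenation is a history.

**3.6. End of the proof.** Letters of type $p$ have weight one. For a concatenation as in 3.5, the rules of 2.1 therefore give
$$\Theta=\prod_j\varepsilon(h_j)\cdot D^{w_1-1}\Bigl(y_1\,D^{w_2-1}\bigl(y_2\cdots D^{w_d-1}y_d\bigr)\Bigr).$$
In the nested expression, the only word that does not end with $e_0$ is
$$e_0^{w_1-1}y_1\cdots e_0^{w_d-1}y_d, \tag{3.6.1}$$
and it has coefficient $1$.

Take for $w_1,\dots,w_d$ the weights of the letters of $\omega$. Let $r'$ be the part of $r$ made of words with the shape of $\omega$ and with these weights. It lies in $V_1\otimes\dots\otimes V_k$, where $V_j$ is spanned by the blocks having the type, length and weights of the $j$-th block of $\omega$.

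By 3.4 and 3.5, the coefficient of (3.6.1) in $\lim n^w\Psi(r;a_1,\dots,a_d)$ is a nonzero monomial in the $t_j$ times $(\lambda_1\otimes\dots\otimes\lambda_k)(r')$. The linear forms $\lambda_j$ are as follows.

- For a block of type $*$, and a letter $f$ of character $\chi$,
$$\lambda_j(f)=\gamma_{T_j}(f)\,\chi(b_{j,1}).$$
- For a block of type $p$, the number $\lambda_j(g_1\cdots g_{\ell_j})$ is the coefficient of $y_1\cdots y_{\ell_j}$ in
$$\Psi(g_1^\flat\cdots g_{\ell_j}^\flat;\,b_{j,1},\dots,b_{j,\ell_j}).$$

Since $\Psi(r)=0$, we obtain
$$(\lambda_1\otimes\dots\otimes\lambda_k)(r')=0 \tag{3.6.2}$$
for every choice of the $b_{j,i}$. These choices are independent from one block to another.

For each $j$, the span of the forms $\lambda_j$ contains the form "coefficient of the $j$-th block of $\omega$". For type $p$, this follows from 2.3 and 2.4. For type $*$, the letters of a given weight have distinct characters. These characters are linearly independent as functions of $b_{j,1}$, and $\gamma_{T_j}(f)\ne0$ for the letter $f$ of $\omega$.

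Taking linear combinations of (3.6.2), we find that the coefficient of $\omega$ in $r$ is zero. This contradiction proves 3.1. ∎

## 4. Motivic consequences

For each basic distribution $f$, choose any $u_f\in\mathfrak u$ of the same weight that lifts $f$ as in (1.2.2). Any finite set of the $u_f$ maps to part of a free generating system of some $\mathfrak u_N$. Hence the $u_f$ generate a free Lie subalgebra of $\mathfrak u$. By 1.3, this subalgebra maps onto every $\mathfrak u_N$, so it is dense.

**Theorem 4.1.** *Let $S$ be a finite nonempty set of primes.*

(i) *The $\iota(u_f)$ freely generate a Lie algebra under the Ihara bracket if and only if $S$ satisfies $(*)$.*

(ii) *If $|S|\ge2$, then the $\iota(u_f)$ with $f$ non-exceptional always freely generate a Lie algebra. The omitted generators are finite in number and have weight one.*

*The same statements hold for the depth one parts $\sigma_f$.*

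*Proof.* Let $P$ be a Lie polynomial in the basic distributions. By (1.1.1), its value at the $\sigma_f$ is obtained by reversing the words of $P$ and applying $\Psi$. Injectivity of $\Psi$ therefore implies that the $\sigma_f$ are free.

It also implies that the $\iota(u_f)$ are free. Indeed, by (1.2.2), the part of smallest length of a relation among them would be a relation among the $\sigma_f$.

Thus (ii) follows from 3.1. If $(*)$ holds and $|S|\ge2$, there is no exceptional distribution, by 1.6. If $(*)$ holds and $|S|=1$, then $S$ is $\{2\}$ or $\{3\}$, and 2.4 applies.

Conversely, $\iota(u_f)=\sigma_f$ in weight one. If $(*)$ fails, 2.5 gives a relation. ∎

**4.2. Examples.** The set of all primes up to a given bound satisfies $(*)$, because $(\mathbb Z/p)^*$ is generated by the primes less than $p$. The set $\{5,7\}$ satisfies $(*)$, because each of its elements is a primitive root modulo the other. For $p$ odd, the set $\{2,p\}$ satisfies $(*)$ exactly when $-1$ and $2$ generate $(\mathbb Z/p)^*$. This holds for $p=3,5,7,11,13$ and fails for $p=17$.

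At finite level, 4.1 says that no relation survives the passage to a sufficiently high level, provided the generators are lifted in a Galois invariant way.

**Corollary 4.3.** *Suppose that $(*)$ holds. Let $N$ be a level and let $w\ge1$. There is a level $N'$, divisible by $N$, with the following property. Let $s:\mathfrak u_N\to\mathfrak u_{N'}$ be a graded Lie algebra section whose image in $\mathfrak u_{N'}^{\rm ab}$ is fixed by $\operatorname{Gal}(\mathbb Q(\mu_{N'})/\mathbb Q(\mu_N))$. Then $\iota_{N'}\circ s$ is injective in weights at most $w$. Such sections exist.*

*Proof.* By 1.3 and 1.4, each element of $\mathfrak u_N^{\rm ab}$ extends uniquely to a distribution fixed by the kernel of $\Gamma\to(\mathbb Z/N)^*$. Since $\mathfrak u_N$ is free, the sections exist. By averaging, these extensions also give the depth one parts of $\iota_{N'}\circ s$ on a free generating system.

Consider the Lie relations of weight at most $w$ among these depth one parts, at level $N'$. They form a finite-dimensional space, which decreases as $N'$ grows by divisibility. By 4.1, the intersection of these spaces is zero. Hence one of them is zero. We conclude by taking the part of smallest depth, as in the proof of 4.1. ∎

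**4.4. Warning.** In each weight, $\mathfrak u$ is a projective limit, and it contains infinite sums such as
$$\sum_\chi c_\chi\,[u_{f_{1,\chi}},u_{f_{1,\bar\chi}}].$$
The estimate (1.5.1) gives no control of such sums, and 4.1 does not exclude them from the kernel of $\iota$. By 2.5, condition $(*)$ is necessary for $\iota$ to be injective on all of $\mathfrak u$. For $|S|\ge2$, we do not know whether it is sufficient.
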